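\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={6.6in,9.2in},left=1in,top=1.2in]{geometry}
\usepackage[parfill]{parskip}
\def\GL{\operatorname{GL}}
\def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\O{\mathcal O}
\def\C{\mathcal C}
\def\S{\mathcal S}
\def\g{\mathfrak g}
\def\p{\mathfrak p}
\def\n{\mathfrak n}
\newcommand{\pf}{\noindent{\it Proof.} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\bf\LARGE Rigidity and deformations of flag supermanifolds\\[2mm] of arbitrary type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We determine which flag supermanifolds of $\GL_{m|n}(\mathbb C)$ are rigid, for all $m,n$ and all flag types. We also construct the versal deformation when every quotient of the flag is purely even or purely odd and the parity changes at least six times. Its base is smooth, of dimension $m^2+n^2-1\,|\,2mn$.
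\end{abstract}

\section{Introduction}

By a theorem of Bott \cite{Bott}, the tangent sheaf of a flag manifold has no higher cohomology, so flag manifolds cannot be deformed. For Manin's flag supermanifolds \cite{Man} the answer depends on the flag. We call a compact supermanifold $\M$ with tangent sheaf $\T$ {\it rigid} if $H^1(\T)=0$. This excludes non-trivial small deformations, while a non-zero class gives a non-trivial first order deformation with an even or odd parameter.

The supermanifolds $\mathbb{CP}^{1|m}$, $m\ge4$, and $\mathbf{Gr}_{2|2,1|1}$ are not rigid \cite{Vain,BO}; all projective superspaces are treated in \cite{CN}. Onishchik \cite{Oni} proved the rigidity of $\mathbf{Gr}_{m|n,k|l}$ for $0<k<m$, $0<l<n$, apart from six values of $(k,l)$. Vishnyakova \cite{Vi} extended this to longer flags. She assumes that the even and the odd dimension both jump at every step, and that the last step satisfies Onishchik's condition.

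In this paper we remove all hypotheses on the flag and on $m,n$. The {\it type} $\tau$ of a flag $0=W^0\subsetneq\dots\subsetneq W^r=\mathbb C^{m|n}$, $r\geq 2$, is the set of dimensions $k|l$ of its members. It contains $0|0$ and $m|n$, which we omit from lists. The quotients $W^i/W^{i-1}$ are the {\it blocks}. A block is {\it mixed} if it is neither even nor odd, and $\tau$ is {\it pure} if no block is mixed. Two types are {\it equivalent} if they are related by duality $k|l\mapsto m-k|n-l$ and parity change $k|l\mapsto l|k$, the latter interchanging $m$ and $n$. Equivalent types give isomorphic supermanifolds. A type containing $m|0$ or $0|n$ is {\it degenerate}, and is rigid for a trivial reason.

We prove (Theorem \ref{main}) that a non-degenerate type with $m,n\ge2$ is non-rigid exactly when it is equivalent to a type satisfying one of the conditions
\begin{enumerate}
\item[(i)] $\tau$ is pure;
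\item[(ii)] $\tau$ contains $m-1|0$;
\item[(iii)] $\tau$ contains $m-2|0$, $m-2|1$, and at least one of $m-1|1$, $m|2$;
\item[(iv)] $m=n=2$ or $m=n=3$;
\item[(v)] $n=2$, $m\ge4$, and $\tau$ is $\{m-2|0\}$, $\{m-1|1\}$ or $\{m-2|0,\ m-1|1\}$,
\end{enumerate}
with the following seven exceptions up to equivalence, which are rigid:
\begin{equation}\label{exc}
\begin{array}{ll}
\mathbb C^{2|2}:&\{1|0\},\quad\{1|0,\,1|1\},\quad\{1|0,\,2|1\};\\
\mathbb C^{3|2}:&\{2|0\},\quad\{2|0,\,2|1\},\quad\{2|0,\,3|1\},\quad\{3|1\}.
\end{array}
\end{equation}
We also settle the case $\min(m,n)=1$. For pure types with at least six changes of parity, which include most complete flags, we show that $H^1(\T)\simeq\mathfrak{pgl}_{m|n}(\mathbb C)$ and construct the versal deformation (Theorem \ref{versal}). In the other non-rigid cases we exhibit non-zero classes, but we do not compute the whole group or the obstructions.

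The method differs from the induction on the length in \cite{Vi}. We express $H^1(\T)$ through the equations of degree at most $2$ satisfied by the odd operators that preserve a flag. The link between such equations and the cohomology of the structure sheaf is due to Sam and Snowden \cite{SS}. The versal family imitates the construction of non-invariant complex structures on compact Lie groups \cite{LMN}.

\section{Main definitions}

\subsection{Flag supermanifolds}

Let $V=V_0\oplus V_1=\mathbb C^{m|n}$ with $m,n\ge1$. Let $P\subset G=\GL(V)$ be the stabilizer of a flag of type $\tau$, and $\M=G/P$. The subscripts $0,1$ denote even and odd parts, and $0$ also denotes underlying spaces. Let $\n\subset\p$ consist of the operators mapping each $W^i$ into $W^{i-1}$. The supertrace identifies $\g/\p$ with $\n^*$. Hence $\T$ has a $G_0$-invariant filtration such that $\gr\T$ is the homogeneous bundle on $\M_0$ with fiber $\bigwedge\n_1\otimes\n^*$.

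If $\tau$ is degenerate, then $\M\simeq\mathbb C^{0|mn}\times\M_0$, see \cite{ViVF}, and $\M$ is rigid by Bott's theorem. {\it From now on $\tau$ is non-degenerate.}

Choose a basis $e_1,\dots,e_m,e_{1'},\dots,e_{n'}$ adapted to the flag, with weights $\mu_i,\lambda_j$. The {\it level} of a basis vector is the number of its block. We order the basis so that the levels of the even and odd vectors are $s_1\le\dots\le s_m$ and $t_1\le\dots\le t_n$. When applying Bott's theorem we describe a bundle by the weights of its dual fiber.

\subsection{Matrices and words}

We write $x\in\g_1$ and $\nu\in\mathfrak{sl}_{m|n}$ as complex matrices
$$
x=\begin{pmatrix}0&g\\ f&0\end{pmatrix},\qquad
\nu=\begin{pmatrix}\alpha&\gamma\\ \varphi&\beta\end{pmatrix},\qquad \tr\alpha=\tr\beta .
$$
Thus $[x,\nu]=x\nu-\nu x$ for even $\nu$, and $[x,\nu]=x\nu+\nu x$ for odd $\nu$. Duality transposes all matrices and interchanges $f,\varphi$ with $g,\gamma$. Parity change interchanges $f,\varphi,\alpha$ with $g,\gamma,\beta$. Their composition is denoted by $\sigma$.

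For a matrix $y$, let $y_{[ab]}$ be the entry in row $a$ and in the $b$th column {\it from the right}. An entry or a monomial is {\it allowed} if it is not identically zero on $\p_1\times\n$. So $f_{ji}$ is allowed if $t_j\le s_i$, $\varphi_{ji}$ is allowed if $t_j<s_i$, and so on. A {\it word} is a composable product of copies of $f,g$ and at most one of $\alpha,\beta,\gamma,\varphi$. It {\it vanishes} if it is zero on $\p_1\times\n$. We put $\omega=\tr(fg)$.

We call $\tau$ {\it regular} if $m,n\ge2$ and $f_{[12]},f_{[21]},g_{[12]},g_{[21]}$ are allowed, that is,
$$
t_1\le s_{m-1},\quad t_2\le s_m,\quad s_1\le t_{n-1},\quad s_2\le t_n .
$$
For $m,n\geq2$ this says that no equivalent type satisfies (ii). We will meet the conditions
$$
{\rm(S)}\quad t_1=s_{m-1}<t_2=s_m,\qquad\qquad {\rm(C)}\quad t_1<s_{m-1}<t_2<s_m,
$$
and their images (S$'$), (C$'$) under parity change. Both (S) and (C) imply $m-1|1\in\tau$.

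\section{A complex associated to the tangent sheaf}

Let $\S_p$ be the space of polynomials $\phi(x,\nu)$ of degree $p$ in $x$ and linear in $\nu$. Let $M_p$ be the space of sections of the homogeneous bundle on $\M_0$ with fiber $(S^p\p_1\otimes\n)^*$. Restriction to the conjugates of $\p_1\times\n$ gives a map $\S_p\to M_p$. Its kernel $R_p$ is the space of {\it relations}.

For a $G_0$-module $K$ put $\C(K)=\Hom_{\g_0}(U(\g),K)$. This is an exact functor with values in $\g$-modules. On $\C(\S)$, $\C(M)$ and $\C(R)$ we have the Chevalley--Eilenberg differential $d=\delta+D$, where
\begin{equation}\label{diff}
(\delta c)(u)(x,\nu)=\pm c(u)(x,[x,\nu]),\qquad (Dc)(u)(x,\nu)=\pm c(xu)(x,\nu).
\end{equation}
The signs depend only on $p$ and on the parity of $\nu$, and they will not matter.

\begin{proposition}\label{complex}
We have $H^1(\T)=H^1(\C(M))$. The complex $\C(\S)$ is exact in positive degrees, and its $H^0$ is $\mathfrak{pgl}_{m|n}$. There is an embedding $H^2(\C(R))\subset H^1(\T)$, which is an equality if $\S_1\to M_1$ is surjective.
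\end{proposition}

\pf The bundle $G/P_0\to G/P$ has the purely odd fiber $P/P_0$. Hence its relative de Rham complex with coefficients in $\T$ resolves $\T$. Projecting to the purely odd space $G/G_0$, we see that the $p$th term has cohomology $\C(H^*(\M_0,(S^p\p_1\otimes\n)^*))$. Each root of $\n$ is dominant or singular for $G_0$. By Bott's theorem the term $p=0$ is acyclic, which gives the first assertion. Moreover, $M_0$ is generated by the entries $\alpha_{[11]},\beta_{[11]},\gamma_{[11]},\varphi_{[11]}$, so $\S_0\to M_0$ is surjective.

The second assertion is the same construction for $P=G$ and the module $\mathfrak{sl}_{m|n}^*$. The third follows from the long exact sequences.$\Box$

\begin{lemma}\label{test}
Let $b\in\C(R_2)$ be a cocycle. Suppose that $R_1$ vanishes at $(x,\nu)$ and at $(x,[x,\nu])$, but some value of $b$ does not vanish at $(x,\nu)$. Then $\M$ is not rigid.
\end{lemma}

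\pf By (\ref{diff}), the values of a coboundary vanish at $(x,\nu)$.$\Box$

A function has {\it kind} $fg\gamma$ if it is linear in each of $f,g,\gamma$, and similarly for the other kinds. Every function is a sum of components of definite kinds, uniquely up to the identity $\tr\alpha=\tr\beta$. The components of a relation are relations. We write $\langle\phi\rangle$ for the $G_0$-module generated by $\phi$. A relation is {\it standard} if it lies in the ideal generated by the entries of the vanishing words containing $\nu$ and by the traces of the square words containing $\nu$.

\section{Relations of degree at most 2}

\subsection{Some known results about polynomial functions}

Call a function {\it extreme} if it is an eigenvector of the lower triangular subgroup of $G_0$. An irreducible module consists of relations if and only if its extreme function is zero on $\p_1\times\n$.

By classical invariant theory, see \cite{BCH}, the extreme functions of a given kind are spanned as follows. One multiplies the factors into words and traces. One then antisymmetrizes groups of free row indices, and groups of free column indices, of equal parity, with values $1,2,\dots$ counted from the top and from the right. The weight determines the number of contractions in $V_0$ and in $V_1$. Two words $y,z$ give, as far as parities permit, the {\it simple products}
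$$
y_{[11]}z_{[11]},\qquad y_{[11]}z_{[12]}-y_{[12]}z_{[11]},\qquad y_{[11]}z_{[21]}-y_{[21]}z_{[11]},
$$
and the product $y\wedge z=y_{[11]}z_{[22]}+y_{[22]}z_{[11]}-y_{[12]}z_{[21]}-y_{[21]}z_{[12]}$. We will need three particular functions:
\begin{itemize}
\item $\Delta_1=f\wedge f\alpha$;
\item $\Delta_2$, for $m\ge4$, the minor on the last three columns of the matrix formed by the first two rows of $f$ and the first row of $\alpha$;
\item $\Delta_3$, the derivative in the direction $\varphi$ of the upper right $3\times3$ minor of $f$.
\end{itemize}
Their duals are denoted by $\Delta_1',\Delta_2',\Delta_3'$.

\begin{lemma}\label{cramer}
Let $Y$ be a generic $k\times q$ matrix.

(a) Let $\phi(Y,v)$ have degree $e$ in $Y$ and be linear in $v$, with $\phi(Y,Yw)=0$ for all $w$. Then $\phi=0$ if $k\le q$ or $e<q$. If $e=q$, then $\phi$ is a linear combination of the $(q+1)$-minors of $(Y,v)$.

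(b) A polynomial $\phi(Y,w)$ that is linear in $w$ and is zero whenever $Yw=0$ lies in the ideal generated by the entries of $Yw$.
\end{lemma}

Part (a) holds because the $(q+1)$-minors generate a prime ideal. Part (b) holds because the variety of complexes is reduced \cite{DS}.

The {\it upper part} of a function is its restriction to $\varphi=\beta=0$. A function is {\it lower} if it depends only on $x,\varphi,\beta$, that is, if its upper part is zero. For a lower cochain $\theta$, the upper part of $d\theta$ is $\theta(x,f\alpha,f\gamma)$ up to signs. Put
$$
\Sigma=\{(x,w\otimes\zeta)\mid w\in V_0,\ \zeta\in V_0^*\cup V_1^*,\ fw=0,\ \zeta(w)=0\}.
$$

\begin{lemma}\label{elim}
(a) If a cochain of $\C(\S)$ is zero on $\Sigma$, its upper part is that of $d\theta$ for a lower $\theta$.

(b) Let $m\ge3$, or $m\geq 2$ and $n=1$, and let $c\in\C(\S_p)$ be lower. Then $c=0$ if $p\le1$ and $dc$ is lower. Also $c=0$ if $p=2$, $dc=0$ and $(m,n)\ne(3,3)$.

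(c) Let $m\ge3$ and $(m,n)\ne(3,3)$. A cocycle $b\in\C(\S_2)$ that is zero for all traceless $\nu=\alpha$ is zero on $\Sigma$.
\end{lemma}

\pf (a) Apply Lemma \ref{cramer}(b) to $f$, and to $f$ with the row $\zeta$ added. Then use the exactness of the functor $\C$.

(c) The equation $db=0$ at the points of $\Sigma$ with $\zeta$ even gives $b(u)(x,w\otimes\zeta g)=0$. Fix $w$, and apply Lemma \ref{cramer}(a) with $q=m-1$ to the transpose of $\bar g:V_1\to V_0/\mathbb Cw$. This proves the claim, except for the component $k$ of kind $gg\gamma$ when $m=3<n$.

In that case $k(u)(g,w\otimes\eta)$ is a combination of the maximal minors $h_J$ of $\binom{\bar g}{\eta}$, which form a basis of $\langle\Delta_3'\rangle$. The coefficients are homogeneous of degree $0$ in $w\ne0$, hence constant. The equation $db=0$ at $\nu=\gamma$ with $f\gamma=0$ shows that $Dk$ is zero there.

Write $k(xu)=\sum\kappa_J(x)h_J$, with $\kappa_J$ linear in $x$. Then $\kappa_J(f)=0$ whenever $f$ has a kernel, and so for all $f$. The $h_J$ do not change when a map into $\mathbb Cw$ is added to $g$, so $\kappa_J(g)=0$ for such maps, and hence for all $g$. Thus $k(\g_1U(\g))=0$, and the values of $k$ are killed by $[\g_1,\g_1]\supset\mathfrak{sl}(V_1)$. Since $n\ge4$, we get $k=0$.

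(b) We have $c(u)(x,f\gamma)=0$, and $c(u)(x,f\alpha)=0$ for traceless $\alpha$. Apply Lemma \ref{cramer}(a) to $f$ and to the restrictions of $f$ to hyperplanes. We get $c=0$, unless $p=2$, $m=3<n$ and $c$ has values in $\langle\Delta_3\rangle$. In that case the equation $dc=0$ at $\nu=\varphi$ gives $Dc=0$, and the dual of the preceding paragraph applies.$\Box$

\subsection{Degree 1}

Let $U\subset M_1$ be the isotypic component with fiber of kind $f\varphi$ and weight $\lambda_1+\lambda_2-\mu_{m-1}-\mu_m$. Let $U'$ be its image under parity change.

Suppose $\tau$ has a member $W$ of dimension $m-1|1$, and put $Q=V/W$. Denote the induced maps on $W$ and $Q$ by subscripts. Since $W_1$ and $Q_0$ are lines, $\varphi_W\otimes f_Q$ and $f_W\otimes\varphi_Q$ take values in $\bigwedge^2V_1\otimes\bigwedge^2V_0^*$. They define elements $\psi_1,\psi_2\in U$ whose highest components are $f_{[21]}\varphi_{[12]}$ and $f_{[12]}\varphi_{[21]}$. Their sum is the restriction of $-f\wedge\varphi$.

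\begin{lemma}\label{deg1}
(a) $M_1$ is the sum of the image of $\S_1$, of $\langle\psi_2\rangle$ if {\rm(C)} holds, and of its image under parity change if {\rm(C$'$)} holds. Under {\rm(C)} we have $U=\langle\psi_1\rangle\oplus\langle\psi_2\rangle$, and otherwise $U$ is generated by $f\wedge\varphi$.

(b) $R_1$ is generated by the standard relations and by those products of $f$ or $g$ with one of $\alpha,\beta,\gamma,\varphi$ that have no allowed monomial. If $\tau$ is regular, the only non-standard generators are $f\wedge\varphi$ under {\rm(S)} and $g\wedge\gamma$ under {\rm(S$'$)}.
\end{lemma}

\pf An irreducible submodule of $M_1$ corresponds to a map from $\p_1\otimes\n$ to an irreducible module, equivariant under the upper triangular subgroup. This map is determined by its component of highest weight $\Lambda$, which is a combination of allowed monomials. If a simple root $\rho$ is orthogonal to $\Lambda$, then $\Lambda-\rho$ is not a weight of the target. So an allowed monomial of weight $\Lambda-\rho$ ties together the coefficients of the two monomials obtained from it by raising.

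By symmetry it suffices to treat the kinds $f\varphi,f\alpha,f\gamma$. There is no allowed monomial of weight $0$. In $(f\alpha)_{[11]}$, $(f\gamma)_{[11]}$ and $(\gamma f)_{[11]}$, the allowed values of the summation index form an interval, and consecutive terms are tied. If a simple product of $f$ and $z$ has two allowed monomials, they are tied by $f_{[12]}z_{[12]}$ or $f_{[21]}z_{[21]}$. The allowed monomials of $f\wedge\varphi$ are all tied if $f_{[22]}$ is allowed. If it is not, only $f_{[21]}\varphi_{[12]}$ and $f_{[12]}\varphi_{[21]}$ can be allowed, and both are allowed exactly under (C).

Thus every other multiplicity is at most one, and it is realized by the corresponding extreme function. Part (b) follows from the same list.$\Box$

\subsection{Degree 2}

Consider the condition
$$
(*)\qquad s_1\le t_j<s_i<t_{j'}<s_m\quad\text{for some } i,j,j'.
$$

\begin{proposition}\label{deg2}
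Let $\tau$ be regular, and assume that it has a mixed block or satisfies $(*)$. If $\tau$ is pure, count the multiples of $\omega$ as standard relations.

(a) A simple product of $y\in\{f,g\}$ and a non-vanishing word $z$ containing $\nu$, of degree at most $1$ in $x$, is not a relation.

(b) All relations of kind $ff\gamma$ are standard.

(c) Modulo standard ones, the relations of kind $ff\alpha$ lie in $\langle\Delta_1\rangle+\langle\Delta_2\rangle$. The function $\Delta_1$ is not a relation if $t_1\le s_i<s_{m-1}$ for some $i$. If $\alpha$ does not vanish and $\Delta_2$ is a relation, then the first block is $m-2|0$ or $s_1=s_{m-1}<t_2$; in both cases $\gamma f$ does not vanish.

(d) Unless {\rm(S$'$)} holds, all relations of kind $fg\gamma$ are standard.

(e) Under $(*)$, all relations of kind $fg\alpha$ are standard.
\end{proposition}

\pf We inspect the extreme functions modulo multiples of traces containing $\nu$. We may assume that the relevant block of $\nu$ does not vanish.

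(a) Otherwise $y_{[11]}$ divides $z_{[11]}$ on $\p_1\times\n$, by unique factorization. But if an allowed monomial of $z_{[11]}$ contains $y_{[11]}$, then moving the summation index by one gives an allowed monomial with $y_{[12]}$ or $y_{[21]}$ in its place.

(b), (c) In these kinds each weight has only one extreme function. For $ff\gamma$ they are $f_{[11]}^2\gamma_{[11]}$, $(f\wedge f)\gamma_{[11]}$, the simple products of $f$ with $f\gamma$ and with $\gamma f$, and $(f\gamma f)_{[11]}$. For $ff\alpha$ they are $f_{[11]}$ times a simple product of $f$ and $\alpha$, then $(f\wedge f)\alpha_{[11]}$, the simple products of $f$ and $f\alpha$, and $\Delta_1,\Delta_2$. Now use (a).

The function $\Delta_1$ contains the monomial $f_{2m}f_{1i}\alpha_{i,m-1}$. The minor $\Delta_2$ has an allowed monomial, unless its three rows are supported in the last two columns or its last two rows are supported in the last column. These are the two cases stated. In both of them $s_1<t_2\le s_m$, so $\gamma f$ does not vanish.

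(d) Without contractions we get $f_{[11]}$ times a product of $g$ and $\gamma$. This is not a relation, by Lemma \ref{deg1}(b).

With one contraction, which by $\sigma$ we may assume to be in $V_0$, we get
$$
\sum_i f_{1i}\bigl(c_1\{g_i,\gamma_1\}+c_2\{\gamma_i,g_1\}\bigr).
$$
Here $g_i,\gamma_i$ are rows. The bracket $\{\,,\}$ is either the product of the last entries or the minor on the last two columns. If $c_1=0$, use (a). Suppose that $c_1\ne0$ and that the sum is a relation. Then $\{g_i,\gamma_1\}$ and $c_2\{\gamma_i,g_1\}$ have no allowed monomials for $i\ge2$ with $s_i\ge t_1$.

By our hypotheses there is an $i\ge2$ with $t_1\le s_i\le t_n$. So the bracket is the minor and $\gamma_{[12]}$ is not allowed, that is, $s_1=t_{n-1}$. Now all $i$ occur in the sum. The term $i=1$ gives $c_2=c_1$, and the term $i=2$ gives $t_{n-1}<s_2=t_n$. This is (S$'$).

With two contractions we get the entry $(1,n)$ of $c_1gf\gamma+c_2\gamma fg+c_3\omega\gamma$. The first two words have no common allowed monomial, so a relation is standard if $c_3=0$ or if $\tau$ is pure. Otherwise choose $i,j$ with $s_i=t_j$. The monomial $g_{ij}f_{ji}\gamma_{1n}$ must cancel. So either $i=1$ and $c_1\ne0$, or $j=n$ and $c_2\ne0$; by $\sigma$ assume the former. Then $g_{1j}f_{j2}\gamma_{2n}$ is not allowed, so $s_2=t_n$. The pair $(2,n)$ now gives $c_2\ne0$. So $\gamma_{1,n-1}f_{n-1,2}g_{2n}$ is not allowed, and $s_1=t_{n-1}$. This is again (S$'$).

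(e) Let $i$ be as in $(*)$. Without contractions there is one extreme function of each weight, and it contains an allowed monomial $f_{[1b]}g_{[a1]}\alpha_{[11]}$ with $a,b\le2$.

With contractions in $V_0$ only, we get $(f\alpha g)_{[11]}$ and the combinations of
$$
(fg)_{[11]}\alpha_{[11]},\qquad g_{[11]}(f\alpha)_{[11]},\qquad f_{[11]}(\alpha g)_{[11]}.
$$
The three terms with summation index $i$ are allowed and cannot cancel.

With a contraction in $V_1$, put $y=gf$. The entries $y_{[11]},y_{[12]},y_{[21]},\alpha_{[21]}$ are non-zero on $\p_1\times\n$, so no product of $y$ and $\alpha$ is a relation. Finally, if $(c_1y\alpha+c_2\alpha y+c_3\omega\alpha)_{[11]}$ is a relation, the coefficients of $\alpha_{im}$ and $\alpha_{1i}$ give $c_1=c_2=0$.$\Box$

\section{Vanishing of the 1st cohomology group}

\subsection{Auxiliary lemmas}

We will use the following condition on words of degree at most $2$ in $x$.

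(W) If a word $y\alpha z$ (respectively $y\gamma z$) vanishes, then $y=y_1f$ and $y_1\varphi z$ (respectively $y_1\beta z$) vanishes.

\begin{lemma}\label{W}
Condition {\rm(W)} holds if there are at least two mixed blocks, or if there is exactly one and it is immediately preceded by an even block.
\end{lemma}

\pf A word is non-vanishing if and only if there is a chain of basis vectors of the right parities whose levels increase weakly, and strictly at $\nu$. With two mixed blocks such a chain always exists. With one mixed block, of level $l$, it exists if and only if the part left of $\nu$ fits below $l$ or the part right of $\nu$ fits above $l$. A left part that is empty or ends with an odd vector, and fits below $l$, can be extended by an even vector of level $l-1$.$\Box$

\begin{lemma}\label{theta}
Let $\tau$ be as in Proposition \ref{deg2}, and let {\rm(W)} hold, except possibly for the word $\gamma fg$. If $\theta\in\S_1$ is lower and $\theta(x,f\alpha,f\gamma)$ is a relation, then $\theta\in R_1+\langle f\wedge\varphi\rangle$.
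\end{lemma}

\pf We may take $\theta$ extreme. Modulo traces it is a corner entry of a word, a simple product, or $f\wedge\varphi$. In the first case use (W). In the second, Proposition \ref{deg2}(a) shows that $f\alpha$ or $f\gamma$ vanishes, and (W) applies again.$\Box$

\begin{lemma}\label{syz}
Let $h_J$ be a basis of $\langle g\wedge\gamma\rangle$. If $\sum\kappa_J(f)h_J$, with $\kappa_J$ linear, lies in the ideal generated by the entries of $f\gamma$ and $\gamma f$, then all $\kappa_J$ are zero.
\end{lemma}

\pf Fix $f$ of rank one. Let $g$ be arbitrary and let $f\gamma=\gamma f=0$. The elements $g\wedge\gamma$ so obtained span $\bigwedge^2V_0\otimes\bigwedge^2V_1^*$. Hence $\kappa_J(f)=0$.$\Box$

\begin{lemma}\label{U}
Let $\tau$ be regular with a mixed block. If $\C(U)$ contains a non-zero cocycle of $\C(M)$, then $\tau$ or $\sigma(\tau)$ satisfies {\rm(iii)}.
\end{lemma}

\pf Let $L$ be the $\g$-module of such cocycles. Define $\ell:\p_1\otimes\n\to L^*$ by $\ell(x,\nu)(z)=z(1)(x,\nu)$. It depends only on $f$ and $\varphi$, and its values lie in the isotypic component of highest weight $\Lambda=\lambda_1+\lambda_2-\mu_{m-1}-\mu_m$. On $\p_1\times\n$ the cocycle equation reads
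\begin{equation}\label{ell}
g\cdot\ell(f,\varphi)=0,\qquad f\cdot\ell(f,\varphi)=0,\qquad \ell(f,f\alpha)=\ell(f,\beta f)=0 .
\end{equation}

We first show that $s_{m-1}\le t_2$. Otherwise $f_{[22]}$ is allowed and $U=\langle f\wedge\varphi\rangle$. Then (\ref{ell}) says that $\Delta_1$ and $\sigma(\Delta_1)$ are relations. But the level of a mixed block is less than $s_{m-1}$ or greater than $t_2$. This contradicts Proposition \ref{deg2}(c) or its image under $\sigma$.

Next, suppose that $v=\ell(f_0,\varphi_0)\ne0$ has weight $\Lambda$, where $f_0,\varphi_0$ are allowed matrix units and $\varphi_0$ is in the first row. We claim that $m=2$ or $s_{m-2}<t_1$. Let $m\geq3$. The matrix unit $E_{m-2,2'}$ lies in $\p$, so it kills $v$ by (\ref{ell}). Also $E_{2'1'}v=0$, since $\Lambda$ is orthogonal to $\lambda_1-\lambda_2$. Hence $E_{m-2,1'}v=0$. The bracket $[E_{m-2,1'},E_{1',m-2}]$ acts on $v$ by $1$, so $E_{1',m-2}v\ne0$. If $t_1\le s_{m-2}$, we may polarize the second equation in (\ref{ell}) to get
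$$
E_{1',m-2}v=-f_0\cdot\ell(E_{1',m-2},\varphi_0).
$$
The right side is zero, because no weight of the target of $\ell$ contains $2\lambda_1$. This proves the claim. By $\sigma$, if $\varphi_0$ is in the last column, then $n=2$ or $s_m<t_3$.

If $f_{[22]}$ is allowed, then $s_{m-1}=t_2$, $t_1<s_m$, and both claims apply to the monomial $f_{[22]}\varphi_{[11]}$. So $\tau$ contains $m-2|0$, $m|2$, and one of $m-2|1$, $m-1|2$. Otherwise, up to $\sigma$, the first claim applies to $f_{[21]}\varphi_{[12]}$. Then $\tau$ contains $m-2|0$, $m-2|1$ and $m-1|1$.$\Box$

\subsection{Regular types}

\begin{theorem}\label{vanish}
Let $\tau$ be regular with a mixed block. If no equivalent type satisfies {\rm(iii)}, {\rm(iv)} or {\rm(v)}, then $H^1(\T)=0$.
\end{theorem}

\pf {\bf Step 1. Choice of an equivalent type.} We claim that we may assume one of the following.
\begin{enumerate}
\item[(A)] $m\ge3$, (W) holds, and (S$'$), (C$'$) fail.
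\item[(B)] $m,n\ge3$, (C) holds, and the first block is the only mixed one.
\item[(D)] $n=2$, and the blocks are some even ones followed by $0|1$ and $a|1$, where $a\ge3$ and $m-a\ge2$.
\end{enumerate}
Let $m,n\ge3$. If none of (S), (C), (S$'$), (C$'$) holds, Lemma \ref{W} gives (A) after duality and parity change. Otherwise we may assume (S) or (C). Then (S$'$) and (C$'$) fail, because $m-1|1$ and $1|n-1$ are incomparable. Under (S) there are two mixed blocks. Under (C) a mixed block has level $t_1$ or $s_m$. If there is only one, we may assume by $\sigma$ that its level is $t_1$, and we get (A) or (B).

Let $n=2$, so that $m\ge3$. Each of (C), (C$'$) implies (iii) for an equivalent type. Conditions (S), (S$'$) cannot hold together. So duality gives (A), unless there is a single mixed block and it has no even neighbor. Up to duality the blocks are then as in (D) with $2\le a\le m-1$. The values $a=2$ and $a=m-1$ give (iii) up to equivalence.

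In case (B), condition $(*)$ holds and (S$'$), (C$'$) fail. The only word of degree at most $2$ containing $\alpha$ or $\gamma$ that can vanish is $\gamma fg$. We treat (A) and (B) in Steps 2--5, and (D) in Step 6.

{\bf Step 2. Passage to relations.} Let $c\in\C(M_1)$ be a cocycle. By Lemma \ref{deg1}, it is the sum of the restriction of some $\tilde c\in\C(\S_1)$ and a cochain $c_2$ with values in $\langle\psi_2\rangle$, where $c_2=0$ unless (C) holds. Put $b=d\tilde c$. Since $\alpha\in\n$ acts by zero on the line $Q_0$, the cochain $dc_2$ involves only the kinds $ff\varphi$, $fg\varphi$, $ff\beta$. So all the other components of the cocycle $b$ have values in $R_2$.

{\bf Step 3. The functions $\Delta_2$ and $\Delta_2'$ do not occur in $b$.} Suppose that $\Delta_2$ is a relation, so that $m\ge4$.

If $n=2$, then by Proposition \ref{deg2}(c) the first block is $m-2|0$ or $m-1|1$. The other elements of $\tau$ can only be $m-2|1$, $m-1|1$, $m-1|2$. Then (v) holds, or (iii) holds for $\tau$ or $\sigma(\tau)$. This is excluded.

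Let $n\ge3$. By Proposition \ref{deg2}(b),(c), all relations of kind $ff\gamma$ are zero when $f\gamma=0$. So the equation $db=0$ at $g=0$, $\nu=\gamma$, $f\gamma=0$ gives $b(u)(f,\gamma f)=0$. Standard relations and $\langle\Delta_1\rangle$ are zero at these points $(f,\gamma f)$. But $\Delta_2$ is not: for $\gamma=E_{13'}$ and $fe_1=0$ it is a $3\times3$ minor of $f$. Hence $b$ has no component in $\langle\Delta_2\rangle$.

The dual argument uses only the kinds $gg\alpha$ and $gg\varphi$, and it excludes $\Delta_2'$.

{\bf Step 4. Elimination.} We claim that the component of $b$ of kind $fg\alpha$ is zero on $\Sigma$. In case (B) this follows from Proposition \ref{deg2}(e). In case (A), the components of kinds $ff\gamma$ and $fg\gamma$ are zero on $\Sigma$, by (W) and Proposition \ref{deg2}(b),(d). Take the part of $db=0$ of bidegree $(2,1)$ in $(f,g)$ at the points of $\Sigma$ with $\zeta$ odd. It shows that our component is zero at $(x,w\otimes\zeta f)$. Since the component is linear in $f$ and $n\ge2$, Lemma \ref{cramer}(a) proves the claim.

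By Step 3 and Proposition \ref{deg2}(c), the component of kind $ff\alpha$ is also zero on $\Sigma$. The component of kind $gg\alpha$ lies in $\langle g\wedge\alpha g\rangle$ modulo $\tr\alpha$. So there are a lower cochain $\theta_1$ and a cochain $\psi'$ with values in $\langle g\wedge\gamma\rangle$ such that $b-d(\theta_1+\psi')$ is zero for traceless $\nu=\alpha$. Applying parts (c), (a) and (b) of Lemma \ref{elim} in turn, we get
$$
b=d(\theta+\psi')\quad\text{with }\theta\text{ lower}.
$$
Since $\C(\S)$ is exact, we may replace $\tilde c$ by $\theta+\psi'$.

{\bf Step 5. Conclusion in cases (A) and (B).} The component of $b$ of kind $fg\gamma$ is a standard relation, so it lies in the ideal generated by $f\gamma$ and $\gamma f$. The contribution of $\theta$ lies in this ideal too. By Lemma \ref{syz}, $\psi'$ contributes nothing to this kind. Hence $\psi'$ contributes to the upper part of $b$ only in the kinds $gg\alpha$ and $gg\gamma$, to which $\theta$ does not contribute. Therefore $\theta(x,f\alpha,f\gamma)$ has values in $R_2$.

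By Lemma \ref{theta}, $c$ now has values in $U\oplus U'$. The differentials of its two parts involve different kinds, so each part is a cocycle. Both are zero by Lemma \ref{U}.

{\bf Step 6. Case (D).} Here $\S_1\to M_1$ is surjective. Let $b\in\C(R_2)$ be a cocycle, and let $W$ be the member of the flag of dimension $m-a|0$.

Take $w\in V_1$ and $\zeta$ with $gw=0$ and $\zeta(w)=0$. Since $a\geq 3$, there is a flag with $W\subset\Ker f\cap\Ker\zeta$ and with next member $W\oplus\mathbb Cw$. So all relations are zero at $(x,w\otimes\zeta)$. Apply Lemmas \ref{elim}(a) and \ref{theta} after parity change, noting that $g\wedge g\beta$ is a multiple of $\tr\beta$ for $n=2$. After subtracting a coboundary of $\C(R)$, the cocycle $b$ depends only on $x,\alpha,\gamma$.

Then $b(u)(x,g\varphi)=0$, and $b(u)(x,g\beta)=0$ for traceless $\beta$. By Lemma \ref{cramer}(a), only the kinds $gg\alpha$, $gg\gamma$, $fg\gamma$ occur, and the last of them lies in $\g_1^*\cdot\langle g\wedge\gamma\rangle$. That component is zero by Proposition \ref{deg2}(d) and Lemma \ref{syz}.

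Finally, put $f=0$, and take $w\in V_0$ and $\zeta$ with $\zeta(w)=0$. Choose $0\ne v\in V_1$ with $\zeta(gv)=0$. Since $\dim W\ge2$, there is a flag with $w\in W^1$, $gv\in W\subset\Ker\zeta$, and next member $W\oplus\mathbb Cv$. Hence $b(u)=q(g)\tr\alpha$. The equation $q(g)\tr(g\varphi)=0$ gives $b=0$.$\Box$

\section{Non-trivial classes in the 1st cohomology group}

\subsection{Pure types}

If $\tau$ is pure, then $\omega$ is an invariant that is zero on $\p_1$. So $\omega a\in\C(R_2)$ is a cocycle for every cocycle $a\in\C(\S_0)$.

\begin{proposition}\label{pure}
A pure type is not rigid, unless it is equivalent to $\{1|0,\,1|1\}$ with $n=1$.
\end{proposition}

\pf Put $x=E_{ij'}+E_{j'i}$, and let $\nu$ be an off-diagonal matrix unit that involves neither $i$ nor $j'$. Then $x\nu=\nu x=0$ and $\omega(x)\ne0$. By Lemmas \ref{deg1}(b) and \ref{test}, it suffices to choose $\nu$ in one of the submatrices $\alpha,\beta,\gamma,\varphi$ none of whose products with $f$ or $g$ is a relation.

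Let $n=1$. If $m=2$, then $\tau=\{1|0,\,1|1\}$. If $m\ge3$, the submatrix $\alpha$ works unless the first or the last block is $m-1|0$, and these are the excluded types.

Let $m,n\ge2$. The submatrix $\gamma$ works if $g_{[12]},g_{[21]}$ are allowed, and $\varphi$ works if $f_{[12]},f_{[21]}$ are allowed. If both fail, then up to parity change $n=2$ and $\tau$ contains $0|1$ and $m|1$. Then $\M_0=\mathbb{CP}^1\times Y$, where $Y$ is a flag manifold of $V_0$ or a point, and $\n_1$ gives the bundle $\O(-1)\otimes(V_0\oplus V_0^*)$.

We compute the Euler characteristic of the $G_0$-invariant cohomology of $\gr\T$. Let $\Omega$ be the cotangent bundle of $\mathbb{CP}^1$. Push forward to $\mathbb{CP}^1$ and take $\GL(V_0)$-invariants. The tangent directions along $\mathbb{CP}^1$ give $\bigoplus_{k=-1}^{m-1}\Omega^k$. The odd directions give two copies of $\bigoplus_{k=0}^{m-1}\Omega^k$. The directions along $Y$, if there are any, give $\bigoplus_{k=1}^{m-1}\Omega^k$.

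The invariant Euler characteristic of $\Omega^k$ is $1$ for $k=0$, $-1$ for $k=1$, and $0$ otherwise. So the total is at most $0$. But the projection onto $V_0$ gives a non-zero invariant vector field. Hence $H^1(\T)\ne0$.$\Box$

\subsection{Classes related to minors of order 2}

Let $m,n\ge2$ and $L=H^1(\mathbf{Gr}_{m|n,m-1|0},\O)$. The center of $G_0$ grades this $\g$-module by $L_p=H^1(\mathbb{CP}^{m-1},\bigwedge^p(S\otimes V_1^*))$, where $S$ is the tautological bundle. By Bott's theorem, $L_p=0$ for $p<2$, and
$$
L_2=\textstyle\bigwedge^2V_0\otimes\bigwedge^2V_1^*,\qquad
L_3=\bigwedge^3V_0\otimes S_{21}V_1^*\ \oplus\ S_{21}V_0\otimes\bigwedge^3V_1^* .
$$
A $G_0$-map $\phi$ defined on $L_2$, extended by zero, gives the cochains $u\mapsto\phi(uz)$ for $z\in L$. They are killed by $D$ if $\g_1^*\cdot\phi(L_2)$ contains neither summand of $L_3$.

\begin{proposition}\label{rank1}
Let $m\ge3$, $n\ge2$, and let $\tau$ have a mixed block and contain $m-1|0$ or $m|1$. Then $\tau$ is not rigid, except possibly when $n=2$ and either $\tau=\{m|1\}$ or the first block is $m-1|0$.
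\end{proposition}

\pf Let $\phi$ map $L_2$ onto the span of the $2\times2$ minors of $f$. By the Cauchy formula, $S^3(V_0\otimes V_1^*)$ contains neither summand of $L_3$. So $\phi$ gives cocycles with trivial coefficients. The minors are zero on $\p_1$. Hence the cup products of these cocycles with the cocycles of $\C(\S_0)$ lie in $\C(R_2)$, and their values span all products of a minor with an element of $\S_0$.

Apply Lemmas \ref{test} and \ref{deg1}(b) with $x=E_{1'm}+E_{2',m-1}$. For $n\ge3$ take $\nu=E_{1n'}$. For $n=2$ take $\nu=E_{1m}$. A product of $f$ and $\alpha$ is a relation only if $\alpha$ vanishes, which forces $\tau=\{m|1\}$, or if the first block is $m-1|0$.$\Box$

\begin{proposition}\label{iii}
A regular type satisfying {\rm(iii)}, with $(m,n)\ne(2,2)$, is not rigid.
\end{proposition}

\pf Put $\psi=\psi_1$ if $m-1|1\in\tau$, and otherwise let $\psi\in M_1$ be the restriction of $f\wedge\varphi$. In both cases $\psi\neq0$. Let $\phi$ map $L_2$ onto $\langle\psi\rangle$.

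In the first case $(f\alpha)_W=(\beta f)_W=0$ on $\p_1\times\n$. In the second, $f$ is supported in its upper right $2\times2$ corner, and $\alpha,\beta$ are nilpotent on the corresponding planes. So $\delta\psi=0$ in both cases.

The summand $\bigwedge^3V_0\otimes S_{21}V_1^*$ does not occur in $\g_1^*\cdot\langle\psi\rangle$, because $f$ and $\varphi$ are supported in the last two columns. In the second case the other summand is absent by $\sigma$. In the first case its highest component is $\varphi_{1,m-1}(f_{2m}f_{3m}-f_{3m}f_{2m})=0$. Thus $\phi$ gives cocycles.

Under (C), their values do not come from $\S_1$, so they are not coboundaries. Otherwise, lift $\phi$ to a map $\tilde\phi:L_2\to\langle f\wedge\varphi\rangle$. Then $d\tilde\phi$ gives cocycles of $\C(R_2)$, whose component of kind $ff\varphi$ is $D\tilde\phi$. Multiplication is injective on the summands of $\g_1^*\otimes\langle f\wedge\varphi\rangle$ that occur in $L_3$: it gives the minors formed by two rows of $f$ and one of $\varphi$, and their images under $\sigma$.

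So $D\tilde\phi=0$ would imply $\tilde\phi(\g_1L)=0$. Then $[\g_1,\g_1]$ would kill $L_2$, which is false since $\dim L_2>1$. Now apply Lemma \ref{test} at $g=0$, $\nu=\varphi$; there are no relations of kind $f\varphi$.$\Box$

\subsection{The cases $m=n=3$ and $n=2$}

\begin{proposition}\label{33}
No regular type in $\mathbb C^{3|3}$ is rigid.
\end{proposition}

\pf We have $\Delta_3=\tr(\operatorname{adj}(f)\varphi)$, and hence $\delta\Delta_3=\pm\det f\,(\tr\alpha-\tr\beta)=0$. (The class of $\det f$ is known from the cohomology of $\mathfrak{sl}_{n|n}$, see \cite{FL}.) The group $G_0$ acts on $\Delta_3$ by the Berezinian, which is a character of $G$. So $\Delta_3$ defines a lower cocycle $b\ne0$.

Up to parity change, either some $k|l\in\tau$ has $k>l$, or $s_i=t_i$ for all $i$. In the first case $\det f=0$ on $\p_1$. In the second, $f$ is block triangular and $\varphi$ is strictly so. In both cases $\Delta_3$ is a relation. If there are no relations of kind $f\varphi$, apply Lemma \ref{test} at $g=0$, $\nu=\varphi$.

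Otherwise (S) holds or $\varphi$ vanishes. In the latter case the blocks are even ones, one mixed block, and odd ones, and by $\sigma$ we may assume that there is an even one. So (W) holds and (S$'$) fails. Suppose $b=dc$ with $c\in\C(R_1)$. By (W) and Lemma \ref{deg1}(b), we can make $c$ lower by subtracting a coboundary. Then $c=0$ by Lemma \ref{elim}(b), a contradiction.$\Box$

\begin{proposition}\label{v}
Let $n=2$ and $m\ge4$. If $\tau$ satisfies {\rm(v)}, or has a mixed block and first block $m-1|0$, then $\tau$ is not rigid.
\end{proposition}

\pf Let $N$ be the $G_0$-module corresponding to $\Lambda=\mu_1-\mu_{m-2}-\mu_{m-1}-\mu_m+\lambda_1+\lambda_2$. A weight that contributes $N$ in Bott's theorem has $\mu_i$-coordinate equal to $i$ for some $i$. For our types the $\mu_i$-coordinate of a weight of $\gr\T$ is at most $1$ for $i<m$, and at most $2$ for $i=m$. So a contributing weight has $\mu_1$-coordinate $1$.

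Let $\tau=\{k|0\}$ with $k=m-1$ or $m-2$, and let $S,Q_0$ be the tautological bundles on $\M_0$. The part of $\gr\T$ on which $\GL(V_1)$ acts as on $\bigwedge^2V_1^*$ is $S^2S\otimes S^*\otimes Q_0\oplus S_{21}S\otimes S^*$. The only highest weights here that can begin with $1$ are
$$
(1,0,\dots,0,-2\,|\,\dots,0,-1)\quad\text{and}\quad(1,0,\dots,0,-1,-2\,|\,0,\dots).
$$
For $k=m-2$ the first gives $N$ in degree $1$ and the second is singular or absent. For $k=m-1$ the first is singular and the second gives $N$ in degree $1$.

Let $\tau=\{m-1|1\}$. The first $m-1$ coordinates of all weights are at least $-1$, so a contributing highest weight has the same $\mu$-part as $\Lambda$. The only one is $\mu_1-\mu_{m-2}-\mu_{m-1}-\mu_m+2\lambda_2$, which has index $1$.

In these three cases $N$ occurs exactly once in $H^*(\gr\T)$, in degree $1$. So it occurs in $H^1(\T)$.

In the remaining cases there is a projection $\pi:\M\to\mathcal B=\mathbf{Gr}_{m|2,k|0}$ with fiber $\mathbb{CP}^{1|1}$ or $\mathbf{Gr}_{2|2,1|1}$. Since $\pi_*\O=\O_{\mathcal B}$, the module $N$ occurs in $H^1(\pi^*\T_{\mathcal B})$. It does not occur in the cohomology of the vertical tangent sheaf, whose weights have $\mu_1$-coordinate at most $0$. Hence it occurs in $H^1(\T)$.$\Box$

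\section{Flag supermanifolds in low dimensions}

\begin{proposition}\label{n1}
Let $n=1$. The types with a mixed block and the type $\{1|0,\,1|1\}$ are rigid.
\end{proposition}

\pf Let $\tau$ have a mixed block. By duality assume that the first block is even. If $\tau=\{m-1|0\}$, the highest weights of $\gr\T$ have the form $(a_1,\dots,a_{m-1}\,|\,a_m)$ with $a_i\ge-1$ and $a_m\le0$. None of them has index $1$.

Otherwise the first block has dimension at most $m-2$. Take a point $(x,w\otimes\zeta)$ of $\Sigma$ with $fg\ne0$. Choose a flag with $w\in W^1\subset\Ker\zeta$, whose last purely even member lies in $\Ker f$, and whose next member contains the image of $g$. This shows that all relations are zero on $\Sigma$.

So the upper part of a cocycle $b\in\C(R_2)$ is that of $d\theta$ for a lower $\theta$. For generic $x\in\p_1$, every $\varphi\in\n$ equals $f\alpha$ for some $\alpha\in\n$. Also $\beta$ vanishes. Hence $\theta\in\C(R_1)$, and $b=d\theta$ by Lemma \ref{elim}(b). Since $\S_1\to M_1$ is surjective, $H^1(\T)=0$.

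Let $\tau=\{1|0,\,1|1\}$. Then $\M_0=\mathbb{CP}^{m-1}$, and $\n_1$ gives $\mathcal E=\O(-1)\oplus Q^*$, where $Q=V_0/\O(-1)$. By Bott's theorem $H^1(\gr\T)=0$ for $m=2$. For $m\ge3$ this group consists of one module of dimension $m$ and one invariant class in $H^1(\bigwedge^3\mathcal E\otimes\mathcal E^*)$. We show that the invariant class is killed already on the retract.

Use the standard coordinates $z_i$ and the odd coordinates $\xi,\eta_i$ given by $\O(-1)$ and $Q^*$. The bundle $\bigwedge^2\mathcal E\otimes\T_{\M_0}$ has an invariant section, equal to $v=\xi\sum\eta_k\partial_{z_k}$ at the origin. The fiber of $\bigwedge^3\mathcal E\otimes\mathcal E^*$ has no vector fixed by the Levi subgroup. So an invariant lift of this section to a vector field would also equal $v$ at the origin. The nilradical acts by the fields
$$
Y_j=z_j\sum z_i\partial_{z_i}+\eta_j\sum z_i\partial_{\eta_i}\pm z_j\xi\partial_\xi .
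$$
At $z=0$ we have $[v,Y_j]=\xi\sum_k\eta_k\eta_j\partial_{\eta_k}\ne0$. So there is no invariant lift, and the connecting map kills the invariant class.

Thus $H^1(\T)$ is concentrated in one weight of the center of $G_0$, and it has no $\mathfrak{sl}(V_0)$-invariants. The first property shows that $\g_1$, and hence $\mathfrak{sl}(V_0)$, acts trivially. Therefore $H^1(\T)=0$.$\Box$

\begin{proposition}\label{seven}
The seven types in (\ref{exc}) are rigid.
\end{proposition}

\pf For $\{1|0\}$ in $\mathbb C^{2|2}$, the bundle $\gr\T$ is a sum of line bundles of degree at least $-1$ on $\mathbb{CP}^1$.

For $\{2|0\}$ and $\{3|1\}$ in $\mathbb C^{3|2}$, we have $H^2(\gr\T)=0$ by Bott's theorem. With $h=\O(1)$, the classes of $\gr\T$ in the Grothendieck groups of $\mathbb{CP}^2$ and $\mathbb{CP}^1$ are respectively
$$
(4-h+h^{-1})^2(5+3h-2h^{-1})\quad\text{and}\quad(1+h^{-1})^3(h^2+3h).
$$
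Both have Euler characteristic $24$. For both super-Grassmannians $H^0(\T)=\mathfrak{pgl}_{3|2}$, see \cite[Section 3.1]{ViVF}, and this space has dimension $24$. Hence $H^1(\T)=0$.

The other four types are bundles over $\mathcal B=\mathbf{Gr}_{m|2,m-1|0}$, $m=2,3$. The fiber is $\mathbb{CP}^{1|1}$, on which $H^*(\O)=\mathbb C$ and $H^*(\T)=H^0(\T)=\mathfrak{pgl}_{1|2}$. So the derived direct image of $\T$ is $(V^*\otimes Q)/\O_{\mathcal B}$, where $Q$ is the tautological quotient on $\mathcal B$. Bott's theorem gives $H^2(\O_{\mathcal B})=0$. Thus $H^1(\T)$ is the cokernel of $L\to V^*\otimes H^1(Q)$, where $L=H^1(\O_{\mathcal B})$.

Bott's theorem also gives $H^1(Q/(V_1\otimes\O_{\mathcal B}))=0$. Hence $H^1(Q)$ is a quotient of the $\g$-module $V\otimes L$ of dimension at most $2\dim L$. For $m=2$ we have $\dim L=1$, and $V\otimes L$ is irreducible of dimension $4$. So $H^1(Q)=0$.

For $m=3$, the module $L=L_2\oplus L_3$ is irreducible, since $[\g_1,\g_1]$ kills neither summand. By its highest weight, it is $V^*$ twisted by a character. So $V\otimes L$ is a sum of irreducible modules of dimensions $24$ and $1$, and $\dim H^1(Q)\le1$. If $H^1(Q)\ne0$, the map $L\to V^*\otimes H^1(Q)$ is non-zero, and hence surjective.$\Box$

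\section{Main results}

\subsection{Classification of rigid flag supermanifolds}

\begin{theorem}\label{main}
Let $\M$ be the supermanifold of flags of type $\tau$ in $\mathbb C^{m|n}$, $m,n\ge1$. If $\tau$ is degenerate, then $\M$ is rigid. Let $\tau$ be non-degenerate.
\begin{enumerate}
\item If $\min(m,n)=1$, say $n=1$, then $\M$ is non-rigid if and only if $\tau$ is pure and is not equivalent to $\{1|0,\,1|1\}$.
\item If $m,n\ge2$, then $\M$ is non-rigid if and only if $\tau$ is equivalent to a type satisfying one of {\rm(i)--(v)} and is not equivalent to a type in (\ref{exc}).
\end{enumerate}
\end{theorem}

\pf Part 1 follows from Propositions \ref{pure} and \ref{n1}. In part 2 we may assume $m\ge n$, and by Proposition \ref{pure} we may assume that there is a mixed block. The types in (\ref{exc}) are rigid by Proposition \ref{seven}.

For $m=n=2$ the only remaining type is $\{1|1\}$, which is not rigid \cite{BO}. (The count in Proposition \ref{pure} also shows this: the invariant Euler characteristic is $0$.)

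Let $m\ge3$. If $\tau$ is regular, apply Theorem \ref{vanish} and Propositions \ref{iii}, \ref{33} and \ref{v}. If it is not regular, we may assume by duality that it contains $m-1|0$ or $m|1$. Proposition \ref{rank1} leaves only the case $n=2$, with $\tau=\{m|1\}$ or with first block $m-1|0$. For $m=3$ these are the types in (\ref{exc}). For $m\ge4$ they are not rigid, by \cite{Vain} for $\{m|1\}$, where $\M=\mathbb{CP}^{1|m}$, and by Proposition \ref{v} otherwise.$\Box$

For the flags considered in \cite{Oni,Vi} we obtain the exact range of rigidity.

\begin{corollary}
If all blocks are mixed, then $\M$ is rigid unless $m=n\in\{2,3\}$ or $\tau$ is equivalent to $\{1|1\}$ with $n=2$, $m\ge4$. In these cases $\M$ is not rigid.
\end{corollary}

\subsection{Versal deformations}

\begin{theorem}\label{versal}
Let $\tau$ be pure, and let the parity of the blocks change at least six times. Then $H^1(\T)\simeq\mathfrak{pgl}_{m|n}(\mathbb C)$ as a $\g$-module. The versal deformation of $\M$ has a smooth base of dimension $m^2+n^2-1\,|\,2mn$, and it is given by the family in Step 2 below.
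\end{theorem}

\pf {\bf Step 1. The group $H^1(\T)$.} Up to parity change, the blocks contain an alternating subsequence of length $7$ that starts with an even block. So $m\ge4$, $\tau$ is regular, $(*)$ holds, and (C), (C$'$) fail. No word of degree at most $2$ containing $\alpha$ or $\gamma$ vanishes. None of $\Delta_1,\Delta_2,\Delta_1',\Delta_2'$ is a relation.

Let $b\in\C(R_2)$ be a cocycle. By Proposition \ref{deg2}, its component of kind $gg\alpha$ is a multiple of $\tr\alpha$. The equation $db=0$ at $f=0$, $\nu=\alpha$ and Lemma \ref{cramer}(a) then show that its component of kind $gg\gamma$ is zero. By Proposition \ref{deg2} again, $b=\omega a$ on $\Sigma$ for some $a\in\C(\S_0)$.

The set $\Sigma$ is stable under $(x,\nu)\mapsto(x,[x,\nu])$, and $\omega$ is non-zero on each of its components. So $da$ is zero on $\Sigma$. By Lemma \ref{elim}(a),(b), we can change $a$ by a lower cochain so that $da=0$.

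The cocycle $b-\omega a$ is zero on $\Sigma$. By the same lemma it equals $d\theta$ with $\theta$ lower. By Lemma \ref{theta}, and since $\Delta_1$ is not a relation, $\theta\in\C(R_1)$. Hence $a\mapsto\omega a$ maps $H^0(\C(\S))=\mathfrak{pgl}_{m|n}$ onto $H^1(\T)$.

Suppose that $\omega a$ is a coboundary. At the points $(x,\nu)$ used in Proposition \ref{pure}, the values of $a$ must then be zero. This holds for $\nu$ in $\alpha$ and in $\gamma$, so the fundamental vector field $a$ lies in a proper submodule of $\mathfrak{pgl}_{m|n}$ whose elements do not involve these submatrices. Every non-zero submodule of $\mathfrak{pgl}_{m|n}$ contains all root vectors. Hence $a=0$.

{\bf Step 2. The family.} Let $\mathcal L$ be the product of the determinants of the even blocks of the tautological flag. Its restriction to $\M_0$ is trivial. So its transition functions are $\exp c_{ij}$, where $c_{ij}$ is an even nilpotent cocycle.

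The class $c\in H^1(\O)$ of this cocycle is not zero. Otherwise $H^0(\mathcal L)\simeq H^0(\O)=\mathbb C$ would be a character of $G$ that restricts to $\det V_0$ on $P_0$, whereas the characters of $G$ are the powers of the Berezinian.

Let $I\subset S(\g_1^*)$ be the ideal of the union of the conjugates of $\p_1$. The argument of Proposition \ref{complex} gives $H^1(\O)=H^2(\C(I))$. Here $I_1=0$ and $I_2=\mathbb C\omega$. So $H^1(\O)$ is spanned by the class of $\omega$, and $c$ is a non-zero multiple of it. By Step 1, multiplication of vector fields by $c$ is an isomorphism $\mathfrak{pgl}_{m|n}\to H^1(\T)$.

Let $\mathcal Y$ be the principal $\mathbb C$-bundle over $\M$ with cocycle $c_{ij}$ and fiber coordinates $y_i$. It is the universal cover of the frame bundle of $\mathcal L$. So $\mathcal Y_0=\M_0\times\mathbb C$, and $\g$ acts on $\mathcal Y$ commuting with the generator $Z$ of the action of $\mathbb C$.

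Let $\mathfrak s\subset\g$ be the complement to the center defined by $\tr\alpha=0$, regarded as a linear supermanifold. Its tautological element $\xi$ is an even vector field on $\mathcal Y\times\mathfrak s$. The reduction of $Z+\xi$ is complete and moves the fiber coordinate with unit speed. So its flow is a free and proper action of $\mathbb C$. The quotient
$$
\mathcal X=(\mathcal Y\times\mathfrak s)/\exp\bigl(\mathbb C(Z+\xi)\bigr)\longrightarrow\mathfrak s
$$
is a family of compact supermanifolds with central fiber $\M$.

To first order in $\xi$, a function $h$ on the $i$th chart of $\M$ extends to the invariant function $h-y_i\xi(h)$. Hence the Kodaira--Spencer map is $\xi\mapsto\pm c\,\xi$, and it is bijective. By \cite{Vain}, $\M$ has a versal deformation whose base is a subspace germ of $H^1(\T)$. The classifying map from the smooth germ $(\mathfrak s,0)$ to this base has bijective differential, so it is an isomorphism.$\Box$

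\end{document}
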